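\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\B}{\mathscr{B}_{[\omega]}}
\newcommand{\G}{\mathscr{G}_{[\nu]}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bv}{\operatorname{bv}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp conditions for ultradistributional boundary values]{Sharp conditions for ultradistributional boundary values of zero solutions of hypoelliptic operators}
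\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(D)$ be an arbitrary hypoelliptic operator with constant coefficients on $\R^{d+1}$, and fix a non-quasianalytic, possibly anisotropic, class of ultradistributions on $\R^d$. We determine exactly when a given growth bound forces zero solutions of $P(D)$ to have boundary values in this class, when the existence of boundary values forces the bound, and when the boundary value sequence is exact. This extends the main results of Debrouwere and Kalmes to their optimal range. In particular, we cover all semi-elliptic operators, and we show that their growth characterization does not extend to all hypoelliptic operators.

\medskip
\noindent Keywords: Hypoelliptic operators; Boundary values; Ultradistributions.

\noindent MSC 2020: 35H10; 35E20; 46F05; 46F20
\end{abstract}

\maketitle

\section{Introduction}
Generalized functions can often be realized as jumps of solutions of a differential equation across a hyperplane. For holomorphic functions this was developed by K\"othe \cite{Ko} and Tillmann \cite{Ti} in distribution spaces and by Komatsu \cite{K1} in ultradistribution spaces. Harmonic functions and the heat equation are treated in \cite{K2,Ma}. Langenbruch \cite{L1} proved that the distributional theory works for every hypoelliptic operator $P(D)=P(D_x,D_t)$ on $\R^{d+1}$. He also identified the formal boundary values of certain semi-elliptic operators with tuples of Gevrey ultradistributions \cite{L2,L3}.

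For general hypoelliptic operators, the best ultradistributional results that we know are due to Debrouwere and Kalmes \cite[Theorems 6.6 and 6.7]{DK}. They characterize the existence of boundary values by a growth condition, and they represent all $m$-tuples of ultradistributions as boundary values, where $m=\deg_tP$. They need three hypotheses: the equality $a_0=b_0$ of two indices of $P$, and the conditions $(M.4)_{a_0}$ and $p!^{1/\gamma_0}\prec M$ (or $\subset M$) on the weight sequence $M$. One would like to remove all three. We show that this is impossible, and we find the exact range of validity.

We first present the results for Gevrey classes. As in \cite{DK}, $[\,\cdot\,]$ stands for the Beurling type $(\,\cdot\,)$ or the Roumieu type $\{\,\cdot\,\}$, and changes needed in the Roumieu case are given in parentheses. Let $V\subseteq\R^{d+1}$ be open and put $X=V\cap\R^d$, where $\R^d=\{t=0\}$. The boundary value of $f\in C^\infty_P(V\setminus X)=\{f\in C^\infty(V\setminus X)\mid P(D)f=0\}$ is given by
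\begin{equation}\label{bv}
\langle\bv(f),\varphi\rangle=\lim_{t,t'\to0^+}\int(f(x,t)-f(x,-t'))\varphi(x)\,dx,
\end{equation}
if the limit exists for all test functions $\varphi$. Let $\mathscr B_{[\sigma]}(V)$ be the space of those $f$ that have a boundary value in the Gevrey ultradistribution space $\D'^{[\sigma]}(X)$. On it, $\bv^m(f)=(\bv(D_t^jf))_{0\le j<m}$ is well defined. Let $\mathscr G_{[\rho]}(V)$ be the space of those $f$ that satisfy, on each compact subset of $V$,
\[
f(x,t)=O\big(\exp(h|t|^{-1/(\rho-1)})\big)\quad\text{for some $h>0$ (for all $h>0$)}.
\]

Three exponents govern the answer. For $\xi\in\R^d$ let $d_-(\xi)$ and $d_+(\xi)$ be the smallest and the largest of the numbers $|\Im\tau|$ with $P(\xi,\tau)=0$, and put
\[
d_*(\xi)=\min\{|\zeta-\xi|+|\Im\tau|\mid(\zeta,\tau)\in\C^{d+1},\ P(\zeta,\tau)=0\}.
\]
There are positive numbers $\gamma_0\le a_0\le c_0$ such that, as $r\to\infty$,
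\begin{equation}\label{indices}
\min_{|\xi|=r}d_*(\xi)\asymp r^{\gamma_0},\qquad\min_{|\xi|=r}d_-(\xi)\asymp r^{a_0},\qquad\max_{|\xi|=r}d_+(\xi)\asymp r^{c_0}.
\end{equation}
Here $\gamma_0$ and $a_0$ are the indices of \cite{DK}, and $c_0\le b_0$.

\begin{theorem}\label{intro}
Let $P$ be hypoelliptic and let $\sigma,\rho>1$.
\begin{itemize}
\item[$(a)$] The sequence
\[
0\longrightarrow C_P^\infty(V)\longrightarrow\mathscr B_{[\sigma]}(V)\xrightarrow{\ \bv^m\ }\D'^{[\sigma]}(X)^m\longrightarrow0
\]
is exact for every $V$ that is $P$-convex for supports if and only if $\sigma>1/\gamma_0$ $(\sigma\ge1/\gamma_0)$.
\end{itemize}
Now let $V$ be bounded and $X\ne\emptyset$.
\begin{itemize}
\item[$(b)$] $\mathscr B_{[\sigma]}(V)\subseteq\mathscr G_{[\rho]}(V)$ if and only if $\sigma>1/\gamma_0$ $(\sigma\ge1/\gamma_0)$ and $\rho\le a_0\sigma$.
\item[$(c)$] $\mathscr G_{[\rho]}(V)\subseteq\mathscr B_{[\sigma]}(V)$ if and only if for every $\varepsilon>0$ (for some $\varepsilon>0$) there is $C$ such that
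\[
|\Im\tau|^{1/\rho}\le C(1+|\Re\zeta|^{1/\sigma})+\varepsilon|\Im\zeta|\quad\text{whenever }P(\zeta,\tau)=0.
\]
For $\sigma>1/\gamma_0$ $(\sigma\ge1/\gamma_0)$ this means $\rho\ge c_0\sigma$.
\end{itemize}
Hence $\mathscr G_{[\rho]}(V)=\mathscr B_{[\sigma]}(V)$ if and only if $\sigma>1/\gamma_0$ $(\sigma\ge1/\gamma_0)$ and $a_0=c_0=\rho/\sigma$.
\end{theorem}

We prove such equivalences for general weights, which need not be radial, and for general growth rates (Theorems \ref{thmS}--\ref{thmMain}). They show that the two conditions on $M$ in \cite{DK} are necessary, whereas $a_0=b_0$ has to be replaced by the strictly weaker condition $a_0=c_0$ (Corollary \ref{sequences} and Example \ref{example}). With anisotropic Gevrey classes, the theory holds for all semi-elliptic operators. We also characterize the open sets $V$ for which the sequence is exact.

All our classes are non-quasianalytic and defined by weight functions. For weight sequences this amounts to condition $(M.2)^*$, which follows from the hypotheses of \cite{DK}. For the Laplacian, Debrouwere and Vindas \cite{DV} treat weight matrices and quasianalytic functionals. Those results are not contained in ours.

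The method of \cite{DK}, which extends that of Petzsche and Vogt \cite{PV}, is to cut off a formal power series in $t$. This series is controlled by the moduli of the roots of $P(\xi,\cdot)$, and so the index $b_0$ appears. We use instead H\"ormander's $L^2$ estimates, as in his proof of the Ehrenpreis--Palamodov fundamental principle (see \cite[Chapter VII]{H3}). Then only the imaginary parts of the roots matter. The negative results use lacunary series and Gaussian wave packets. The packets are modelled on H\"ormander's solutions with singularities on a subspace \cite[Section 11.3]{H2}. The condition for exactness is an analogue, in the tangential variables, of Bj\"orck's condition for $\omega$-hypoellipticity \cite{Bj}.

Section \ref{s2} contains the preliminaries, and Section \ref{s3} contains two a priori estimates. These are applied to boundary values in Section \ref{s4}. The solutions needed for the negative results are built in Section \ref{s5}. We prove the main results in Section \ref{s6} and specialize them in Section \ref{s7}.

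\section{Preliminaries}\label{s2}
\subsection{Partial differential operators}
For $z=(\zeta,\tau)\in\C^d\times\C$ we write $\xi=\Re\zeta$, $\eta=\Im\zeta$, $s=\Im\tau$ and $s_-=\max\{-s,0\}$. We put $D=-i\partial$ and $B_r=\{x\in\R^d\mid|x|\le r\}$. For functions on $\R^d$, the symbols $O$ and $o$ refer to $|\xi|\to\infty$.

Throughout, $P$ is a non-constant hypoelliptic polynomial. By \cite[Example 11.2.8]{H2} we may assume that $P(\zeta,\tau)=\sum_{p=0}^mQ_p(\zeta)\tau^p$ with $m\ge1$ and $Q_m=1$. We set
\[
P_{(j)}=\sum_{p\ge j}Q_p(\zeta)\tau^{p-j},\qquad Z=\{P=0\},\qquad Z_1=\{|P|\le1\},
\]
and $b_0=\max_{p<m}\deg Q_p/(m-p)$. The roots $\tau_1(\zeta),\dots,\tau_m(\zeta)$ of $P(\zeta,\cdot)$ are $O((1+|\zeta|)^{b_0})$. If $z\in Z_1$, then $\tau$ lies within distance $1$ of one of them. The function $d_*$ is Lipschitz, and $d_*\le d_-\le d_+$. The relations \eqref{indices} follow from hypoellipticity and the Tarski--Seidenberg theorem \cite[Theorem 11.1.3 and Appendix A.2]{H2}.

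We shall use that $\sum_jg(\tau_j(\zeta))$ is holomorphic in $\zeta$ whenever $g$ is holomorphic near the roots.

\begin{lemma}\label{harnack}
If $\theta\in\R^d$, $z\in Z$ and $|\zeta-\theta|<d_*(\theta)/2$, then
\[
d_-(\theta)/(3m)\le|s|\le3m\,d_+(\theta).
\]
\end{lemma}
\begin{proof}
No root is real on the complex ball with centre $\theta$ and radius $d_*(\theta)$. Hence, for $y\in\R$, the functions $\sum_j|\Im\tau_j|$ and $\sum_j|\Im(y-\tau_j)^{-1}|$ are positive and pluriharmonic there. By Harnack's inequality on a complex line, their values at $\zeta$ are at most three times their values at $\theta$. The first function gives the upper bound. The second, with $y=\Re\tau$, gives $1/|s|\le3m/d_-(\theta)$.
\end{proof}

\begin{lemma}\label{far}
There is $C$ such that $|s|\le C\Lambda$ for all $z\in Z$, where
\[
\Lambda=\max_{\theta\in\R^d,\ |\theta-\xi|\le|\eta|}(1+d_+(\theta))\Big(1+\frac{|\eta|}{1+d_*(\theta)}\Big).
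\]
\end{lemma}
\begin{proof}
We claim that there is $C_1>1$ such that, for $\theta\in\R^d$ and $\tau\in\C$,
\begin{equation}\label{logder}
\frac{|\nabla_\zeta P(\theta,\tau)|}{|P(\theta,\tau)|}\le\frac{C_1(1+d_+(\theta))}{(1+d_*(\theta))|s|}\qquad\text{if }|s|\ge C_1(1+d_+(\theta)).
\end{equation}
On the compact set $\{d_*\le1\}$ this holds because $\nabla_\zeta P$ has degree less than $m$ in $\tau$. Let $d_*(\theta)>1$ and $|s|\ge7m\,d_+(\theta)$. On the strip $|\Im u|<|s|/2$ write $\log(\tau-u)=g_1(u)+ig_2(u)$, with $g_l$ holomorphic and real on $\R$. Then $|g_l'|\le2/|s|$. By Lemma \ref{harnack}, $h_l=\sum_jg_l(\tau_j)$ is holomorphic for $|\zeta-\theta|<d_*(\theta)/2$, and there $|\Im h_l|\le6m^2d_+(\theta)/|s|$. The gradient estimate for harmonic functions gives $|\nabla h_l(\theta)|\le Cd_+(\theta)/(d_*(\theta)|s|)$. Since $P(\cdot,\tau)=e^{h_1+ih_2}$, the claim follows.

Now let $z\in Z$ with $|s|\ge C_1\Lambda$, and put $p(y)=P(\xi+y\eta,\tau)/P(\xi,\tau)$. By \eqref{logder}, $|p-1|\le e^{C_1\Lambda/|s|}-1$ on $[-1,1]$. But $p(i)=0$ and $\deg p\le\deg P$. So $\max_{[-1,1]}|p-1|$ is bounded below by a positive constant depending only on $\deg P$. Hence so is $\Lambda/|s|$.
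\end{proof}

\subsection{Weights and growth functions}
\begin{definition}
A \emph{weight} is a continuous function $\omega:\R^d\to[1,\infty)$ such that $\log|\xi|=O(\omega(\xi))$ ($\log|\xi|=o(\omega(\xi))$) and
\begin{equation}\label{weight}
\omega(\xi+\theta)\le K\omega(\xi)+\Omega(|\theta|),\qquad\xi,\theta\in\R^d,
\end{equation}
for some $K\ge1$ and some non-quasianalytic weight function $\Omega\ge1$ in the sense of \cite{BMT}.
\end{definition}
Such an $\Omega$ is non-decreasing, with $\Omega(2r)=O(\Omega(r))$ and $\Omega(r)=o(r)$. Examples of weights are $1+\Omega(|\xi|)$ and $1+\sum_j|\xi_j|^{1/\sigma_j}$ with $\sigma_j>1$.

\begin{definition}
A \emph{growth function} is a continuous, concave, unbounded function $\nu:[0,\infty)\to[1,\infty)$ with $\nu(s)=o(s)$. In the Roumieu case we also admit $\nu(s)=1+s$, which we call \emph{trivial}. For $k,t>0$ we put
\[
w_k(t)=\sup_{s\ge0}(k\nu(s)-st)\in(0,\infty].
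\]
\end{definition}
Note that $\nu$ is increasing, that $\nu(Ls)\le L\nu(s)$ for $L\ge1$, and that $w_k$ is non-increasing. If $\nu'$ is the right derivative, then
\begin{equation}\label{legendre}
w_k(t)+st=k\nu(s)\qquad\text{for }t=k\nu'(s),\ s>0.
\end{equation}
For non-trivial $\nu$ we have $\nu'(s)\to0$ as $s\to\infty$.

We fix $\omega$ and $\nu$ and consider three conditions.
\begin{itemize}
\item[(H)] $\omega=o(d_*)$ \ ($\omega=O(d_*)$).
\item[(S)] For every (some) $\varepsilon>0$ there is $C$ with $\nu(|s|)\le C\omega(\xi)+\varepsilon|\eta|$ on $Z$.
\item[(N)] For every (some) $\varepsilon>0$ there is $C$ with $\omega(\xi)\le C\nu(|s|)+\varepsilon|\eta|$ on $Z$.
\end{itemize}

\begin{proposition}\label{real}
$(a)$ {\rm(N)} holds if and only if {\rm(H)} holds and $\omega=O(\nu(d_-))$.

$(b)$ {\rm(S)} implies $\nu(d_+)=O(\omega)$. Under {\rm(H)} the converse is true.
\end{proposition}
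\begin{proof}
Taking $\eta=0$ in (N) and (S) gives the two bounds involving $d_\pm$.

$(a)$ Assume (N). For $\theta\in\R^d$ choose $z\in Z$ with $|\zeta-\theta|+|s|=r:=d_*(\theta)$. Then $\omega(\theta)\le KC\nu(r)+K\varepsilon r+\Omega(r)$, which gives (H). Conversely, let $z\in Z$. If $|\eta|<d_*(\xi)/2$, then $\omega(\xi)\le C\nu(d_-(\xi))\le3mC\nu(|s|)$ by Lemma \ref{harnack}. Otherwise (H) gives $\omega(\xi)\le\varepsilon|\eta|+C$ for every (some) $\varepsilon$.

$(b)$ Let $z\in Z$, and let $\theta$ realize the maximum in Lemma \ref{far}. By concavity,
\[
\nu(|s|)\le C\nu(\Lambda)\le C'\omega(\theta)+C'\frac{\omega(\theta)}{1+d_*(\theta)}|\eta|.
\]
Here $\omega(\theta)\le K\omega(\xi)+\Omega(|\eta|)$, and the coefficient of $|\eta|$ is bounded. This settles the Roumieu case. In the Beurling case the coefficient is less than $\varepsilon/2$ for $\theta$ outside a compact set. For $\theta$ in that set, $\nu(\Lambda)\le C_\varepsilon\nu(1+|\eta|)$, and we use $\nu(s)=o(s)$.
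\end{proof}

\begin{lemma}\label{scaled}
Let $\varepsilon,N>0$ and $\ell(z)=N\log(1+|z|)$. The following inequalities hold on $Z_1$ up to an additive constant.
\begin{itemize}
\item[$(a)$] Under {\rm(S)}: for every $k>0$ there is $\lambda>0$ (for every $\lambda$ there is $k$) with $k\nu(|s|)+\ell\le\lambda\omega(\xi)+\varepsilon|\eta|$.
\item[$(b)$] Under {\rm(N)}: for every $\lambda>0$ there is $k>0$ (for every $k$ there is $\lambda$) with $\lambda\omega(\xi)+\ell\le k\nu(|s|)+\varepsilon|\eta|$.
\item[$(c)$] Under {\rm(H)}: for every (some) $\lambda>0$, $\lambda\omega(\xi)+\ell\le\varepsilon|s|+\varepsilon|\eta|$.
\end{itemize}
\end{lemma}
\begin{proof}
On $Z_1$ we have $\ell\le C\log(2+|\zeta|)\le\lambda'\omega(\xi)+\varepsilon|\eta|/2+C'$ for some (every) $\lambda'>0$. Moving $\tau$ to a nearest root changes $|s|$ and $\nu(|s|)$ by bounded amounts. It remains to multiply (S), (N) or (H) by a suitable constant, using in $(c)$ that $d_*(\xi)\le|\eta|+|s|$ on $Z$.
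\end{proof}

\subsection{Ultradistributions}
Our Fourier transform is $\widehat u(z)=\langle u,e^{i\langle\cdot,z\rangle}\rangle$; note the sign. For $A\subset\R^d$ compact and $\lambda>0$, let $\D_A^\lambda$ be the Banach space of continuous functions supported in $A$ with
\[
\|\varphi\|_\lambda=\int_{\R^d}|\widehat\varphi(\xi)|e^{\lambda\omega(\xi)}d\xi<\infty.
\]
Put $\D_{(\omega),A}=\varprojlim_{\lambda\to\infty}\D_A^\lambda$, $\D_{\{\omega\},A}=\varinjlim_{\lambda\to0}\D_A^\lambda$ and $\D_{[\omega]}(X)=\varinjlim_{A\Subset X}\D_{[\omega],A}$. These are spaces of smooth functions, stable under differentiation. The strong dual of the last one is $\D'_{[\omega]}(X)$. For radial weight functions these are the spaces of \cite{BMT}.

We call the elements of $\D_{(\Omega)}(\R^d)$ \emph{cut-off functions}. By \cite[Sections 2 and 3]{BMT} there are partitions of unity made of them, and a cut-off function $\psi$ supported in $B_R$ satisfies
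\begin{equation}\label{cutoff}
|\widehat\psi(\zeta)|\le C_\lambda e^{R|\eta|-\lambda\Omega(|\xi|)}\qquad\text{for all }\lambda>0.
\end{equation}
We fix an even cut-off function $\chi\ge0$ supported in $B_1$ with integral $1$, and put $\chi_r=r^{-d}\chi(\cdot/r)$. Then $\widehat{\chi_r}(i\eta)\ge1$. Convolution with $\chi_r$ always acts in $x$ only.

From \eqref{weight}, \eqref{cutoff} and $\widehat{\psi\varphi}=(2\pi)^{-d}\widehat\psi*\widehat\varphi$ we get
\begin{equation}\label{mult}
\|\psi\varphi\|_\lambda\le C\|\varphi\|_{K\lambda},\qquad\|\psi e^{-i\langle\cdot,\xi\rangle}\|_\lambda\le Ce^{K\lambda\omega(\xi)}.
\end{equation}
Let $\varphi$ be supported in $B_R$. Taking $\psi=1$ on $B_R$ with support in $B_{2R}$, and then using \eqref{weight} once more, we also get, for $\theta\in\R^d$,
\begin{equation}\label{PW}
\begin{gathered}
|\widehat\varphi(\zeta)|\le C\|\varphi\|_{K\lambda}e^{2R|\eta|-\lambda\omega(\xi)},\\
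|\widehat\varphi(\theta+\zeta)|\le C\|\varphi\|_{K^2\lambda}e^{3R|\zeta|-\lambda\omega(\theta)}.
\end{gathered}
\end{equation}

The inclusions $\D_A^{\lambda'}\subset\D_A^\lambda$, $\lambda'>\lambda$, are compact by Montel's theorem. A partition of unity shows that $\D_{[\omega]}(X)$ is complemented in a countable direct sum of spaces $\D_{[\omega],A}$. So it is a complete barrelled Schwartz space, and each of its bounded sets is bounded in some $\D_{(\omega),A}$ (in some $\D_A^\lambda$). Consequently, $\D'_{[\omega]}(X)$ is ultrabornological \cite[Proposition 24.23]{MV}.

\section{Two estimates for zero solutions}\label{s3}
Both estimates come from the following division lemma, which is a variant of a standard extension argument.

\begin{lemma}\label{division}
There is $N=N(P)$ such that for each $\varepsilon>0$ there is $C$ with the following property. Let $\Psi$ be continuous and plurisubharmonic on $\C^{d+1}$, and let $F$ be entire with $(1+|z|)^N|F|\le e^\Psi$ on $Z_1$. Then there is an entire function $G$ such that $(F-G)/P$ is entire and
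\[
|G(z)|\le C(1+|z|)^{-d-2}\exp\Big(\varepsilon|\eta|+\varepsilon s_-+\max_{|z'-z|\le1}\Psi(z')\Big).
\]
\end{lemma}
\begin{proof}
The function $\kappa(u)=\frac12\log\big(|\sin u/u|^2+|\cos u/(u-\pi/2)|^2\big)$ is smooth and subharmonic on $\C$, and $\kappa(u)=|\Im u|-\log(1+|u|)+O(1)$. Put $q=\deg P+d+4$, $N=(d+2)q$, $b=\varepsilon/(2qd)$ and
\[
\Theta(z)=q\sum_{j=1}^d\kappa(b\zeta_j)+q\big(\kappa(b\tau)-bs\big).
\]
Then $\Theta$ is plurisubharmonic, and
\[
-(d+1)q\log(1+|z|)-C\le\Theta(z)\le-q\log(1+|z|)+\varepsilon|\eta|+\varepsilon s_-+C.
\]
Let $h$ be smooth on $\C$, supported in the unit disc and equal to $1$ near $0$. The form $\alpha=F\,\bar\partial(h\circ P)/P$ is smooth, $\bar\partial$-closed and supported in $Z_1$. Both $|\alpha|$ and $|F\,h\circ P|$ are at most $C(1+|z|)^{-d-2}e^{\Psi+\Theta}$. By \cite[Theorem 4.4.2]{H3} there is $v$ with $\bar\partial v=\alpha$ and
\[
\int|v|^2e^{-2\Psi-2\Theta}(1+|z|^2)^{-2}\le\int|\alpha|^2e^{-2\Psi-2\Theta}\le C.
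\]
The functions $G=F\,h\circ P-Pv$ and $(F-G)/P=F(1-h\circ P)/P+v$ are entire. Moreover, $\int|G|^2e^{-2\Psi-2\Theta}(1+|z|)^{-2\deg P-4}\le C$. The mean value inequality on unit balls finishes the proof.
\end{proof}

We combine this with the following fact \cite[Theorem 7.3.2]{H1}. If a distribution $\mu$ is supported in a compact convex set $A$ and $\widehat\mu/P$ is entire, then $\mu=P(-D)v$ with $v$ supported in $A$. In particular, $\mu$ annihilates every zero solution defined near $A$.

In the next two propositions, $\varepsilon>0$ is fixed and $u$ is any zero solution of $P(D)$ near $B_{4\varepsilon}\times[0,3\varepsilon]$. The constants do not depend on $u$.

\begin{proposition}\label{estS}
Assume {\rm(S)} and let $l\in\N_0$. For every $k>0$ there is $\lambda>0$ (for every $\lambda$ there is $k$) such that, for some $C$ and all $\varphi\in\D^\lambda_{B_\varepsilon}$,
\[
\Big|\int D_t^lu(x,0)\varphi(x)\,dx\Big|\le C\|\varphi\|_\lambda\sup_{x\in B_{4\varepsilon},\ 0<t\le2\varepsilon}|u(x,t)|e^{-w_k(t)}.
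\]
\end{proposition}
\begin{proof}
Let $\|\varphi\|_\lambda=1$ and $F(z)=\tau^l\widehat\varphi(\zeta)$. By \eqref{PW} and Lemma \ref{scaled}$(a)$, we can relate $k$ and $\lambda$ as in the statement so that
\[
(1+|z|)^N|F(z)|\le Ce^{3\varepsilon|\eta|-k\nu(|s|)}\qquad\text{on }Z_1.
\]
In the Roumieu case we may take $k\le\varepsilon$. The function
\[
\beta(s)=\sup_{0<t\le\varepsilon}(-ts-w_k(t)),\qquad s\in\R,
\]
is finite, convex and Lipschitz. It satisfies $\beta(s)\le\varepsilon s_-$ for all $s$, and $\beta(s)\le-k\nu(s)$ for $s\ge0$. By \eqref{legendre}, equality holds in the latter inequality for large $s$. As $\beta$ is non-increasing, $\beta(s)\ge-k\nu(|s|)-C$ on $\R$. So Lemma \ref{division} applies with $\Psi=3\varepsilon|\eta|+\beta(s)+C$, and it gives
\[
|G(z)|\le C(1+|z|)^{-d-2}e^{4\varepsilon|\eta|+\varepsilon s_-+\beta(s)}.
\]
By the Paley--Wiener theorem, $G=\widehat g$ with $g$ continuous and supported in $B_{4\varepsilon}\times[0,2\varepsilon]$. Fourier inversion on $\{\eta=0,\ \Im\tau=s\}$ gives $|g(x,t)|\le Ce^{ts-k\nu(s)}$ for all $s\ge0$. Hence $|g(x,t)|\le Ce^{-w_k(t)}$. Finally, $F$ is the Fourier transform of the functional $u\mapsto\int D_t^lu(x,0)\varphi(x)\,dx$, so this functional takes the value $\iint ug$ at our zero solution $u$.
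\end{proof}

For a continuous function $v$ on $B_{4\varepsilon}$, let $|v|_{-\lambda}$ be the supremum of $|\int v\psi|$ over all cut-off functions $\psi$ supported in $B_{4\varepsilon}$ with $\|\psi\|_\lambda\le1$. With $N$ from Lemma \ref{division}, put
\[
W_\lambda(t)=\sup_{z\in Z_1}\big(K^2\lambda\omega(\xi)+N\log(1+|z|)-\varepsilon|\eta|-t|s|\big).
\]

\begin{proposition}\label{estN}
For every $\lambda>0$ there is $C$ such that, if $0<t_0\le\varepsilon$ and $W_\lambda(t_0)<\infty$,
\[
|u(0,t_0)|\le Ce^{W_\lambda(t_0)}\sup_{0\le t\le3\varepsilon}|u(\cdot,t)|_{-\lambda}.
\]
\end{proposition}
\begin{proof}
Define
\[
\Phi(\zeta)=\sup_{\theta\in\R^d}\big(\log|\widehat{\chi_\varepsilon}(\zeta-\theta)|-K^2\lambda\omega(\theta)\big).
\]
Choosing $\theta=\xi$ for the lower bound, and using \eqref{weight} and \eqref{cutoff} for the upper bound, we find
\[
-K^2\lambda\omega(\xi)\le\Phi(\zeta)\le\varepsilon|\eta|-K\lambda\omega(\xi)+C.
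\]
The function $e^\Phi$ is a supremum of locally equi-Lipschitz functions. So $\Phi$ is continuous and plurisubharmonic. Since $-t_0s\le-t_0|s|+2\varepsilon s_-$, Lemma \ref{division} applies to
\[
F=e^{it_0\tau},\qquad\Psi=W_\lambda(t_0)+\Phi(\zeta)+\varepsilon|\eta|+2\varepsilon s_-.
\]
Using \eqref{weight} again, we obtain
\[
|G(z)|\le Ce^{W_\lambda(t_0)}(1+|z|)^{-d-2}e^{3\varepsilon|\eta|+3\varepsilon s_--\lambda\omega(\xi)}.
\]
Thus $G=\widehat g$, where $g$ is continuous, supported in $B_{3\varepsilon}\times[0,3\varepsilon]$, and $\|g(\cdot,t)\|_\lambda\le Ce^{W_\lambda(t_0)}$. As before, $u(0,t_0)=\iint ug$. The cut-off functions $g(\cdot,t)*\chi_r$ tend uniformly to $g(\cdot,t)$ and obey the same bound. This proves the estimate.
\end{proof}

\section{Boundary values and growth}\label{s4}
Let $\B(V)$ be the space of all $f\in C_P^\infty(V\setminus X)$ for which the limit \eqref{bv} exists for each $\varphi\in\D_{[\omega]}(X)$. By barrelledness, $\bv(f)\in\D'_{[\omega]}(X)$ for such $f$. Let $\G(V)$ be the space of all $f\in C_P^\infty(V\setminus X)$ such that, for each $A\Subset V$,
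\[
\sup_{(x,t)\in A\setminus X}|f(x,t)|e^{-w_k(|t|)}<\infty\qquad\text{for some (all) }k>0.
\]
It carries the natural topology of a countable projective limit of (LB)-spaces (of a Fr\'echet space). For the trivial growth function, $\G(V)=C^\infty_P(V\setminus X)$.

Our conditions on $P$ are invariant under $\tau\mapsto-\tau$. So one-sided statements will only be proved for $t>0$.

\begin{lemma}\label{boot}
For $f\in C_P^\infty(V\setminus X)$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $f\in\B(V)$.
\item[$(ii)$] For each $\varphi\in\D_{[\omega]}(X)$, $h_\varphi(t)=\int f(x,t)\varphi(x)\,dx$ is bounded as $t\to0$.
\item[$(iii)$] $D_t^lf\in\B(V)$ for all $l\in\N_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Only $(ii)\Rightarrow(iii)$ needs a proof. On a small interval $(0,r]$ we have $D_t^mh_\varphi=-\sum_{p<m}D_t^ph_{Q_p(-D)\varphi}$. Integrate $m-1$ times, starting from $r$. This expresses $h_\varphi'$ as a polynomial plus a linear combination of the $h_{Q_p(-D)\varphi}$ and their iterated primitives. By induction on the order, simultaneously for all $\varphi$, every derivative of $h_\varphi$ is bounded on $(0,r]$. Hence every derivative has a limit at $0$.
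\end{proof}

Let $f\in\B(V)$, $l\in\N_0$ and $A\Subset X$. By the Banach--Steinhaus theorem there is $r>0$ such that, for some (all) $\lambda>0$,
\begin{equation}\label{equi}
\Big|\int D_t^lf(x,t)\varphi(x)\,dx\Big|\le C\|\varphi\|_\lambda,\qquad\varphi\in\D_{[\omega],A},\ 0<|t|\le r.
\end{equation}
Here $r$ is any number with $A\times[-r,r]\subset V$. Hence all derivatives of $f*\chi_r$ are locally bounded, and $f*\chi_r$ is smooth up to $t=0$ from each side. If $\bv^m(f)=(T_0,\dots,T_{m-1})$, the usual jump formula gives
\begin{equation}\label{jump}
P(D)(f*\chi_r)=-i\sum_{j=0}^{m-1}P_{(j+1)}(D)\big((T_j*\chi_r)\otimes\delta\big)
\end{equation}
on any relatively compact open subset of $V$, for small $r$.

\begin{proposition}\label{positive}
$(a)$ Under {\rm(S)}, $\G(V)\subseteq\B(V)$, and $\bv^m$ is continuous on $\G(V)$.

$(b)$ Under {\rm(N)}, $\B(V)\subseteq\G(V)$.

$(c)$ Under {\rm(H)}, every $f\in\B(V)$ with $\bv^m(f)=0$ extends to an element of $C_P^\infty(V)$.
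\end{proposition}
\begin{proof}
By a partition of unity and a translation, it is enough to work near $0\in X$. Choose $\varepsilon$ with $B_{6\varepsilon}\times[-4\varepsilon,4\varepsilon]\subset V$.

$(a)$ Apply Proposition \ref{estS} to $u=f(\cdot,t_0+\cdot)$ with $0<t_0<\varepsilon$. As $w_k$ is non-increasing, we get
\[
\Big|\int D_t^lf(x,t_0)\varphi(x)\,dx\Big|\le C\|\varphi\|_\lambda\sup_{x\in B_{4\varepsilon},\ 0<t\le3\varepsilon}|f(x,t)|e^{-w_k(t)}
\]
for $\varphi$ supported in $B_\varepsilon$. Lemma \ref{boot} shows that the boundary values exist. Letting $t_0\to0$ gives the continuity.

$(b)$ By Lemma \ref{scaled}$(b)$, for every $\lambda$ there is $k$ (for every $k$ there is $\lambda$) with $W_\lambda\le w_k+C$. Apply Proposition \ref{estN} to $u=f(x+\cdot,r+\cdot)$, where $x\in B_\varepsilon$ and $0<r<\varepsilon$. By \eqref{equi}, $|f(x,t_0+r)|\le Ce^{w_k(t_0)}$ for $0<t_0\le\varepsilon$ and for some (all) $k$. Now let $r\to0$.

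$(c)$ As in \cite{K2,DK}, we first regularize in $x$. By \eqref{jump} and hypoellipticity, $f*\chi_r$ is a smooth zero solution across $t=0$. By Lemma \ref{scaled}$(c)$, $W_\lambda(\varepsilon)<\infty$ for all (some) $\lambda$. Apply Proposition \ref{estN} with $t_0=\varepsilon$ to $u=(f*\chi_r)(x+\cdot,t-\varepsilon+\cdot)$. Translation and convolution with $\chi_r$ do not increase $\|\cdot\|_\lambda$. So \eqref{equi} shows that $f*\chi_r$ is bounded on $B_\varepsilon\times[-\varepsilon,\varepsilon]$, uniformly for small $r$. By bounded convergence, $f$ is a distributional solution near $0$. It is therefore smooth there.
\end{proof}

To produce boundary values we use the classical construction by partial Fourier transformation; compare \cite{L1} and \cite[Proposition 6.4]{DK}.

\begin{proposition}\label{local}
Assume {\rm(H)}. For every compactly supported $T\in\D'_{[\omega]}(\R^d)^m$ there is $f_T\in\B(\R^{d+1})$ with $\bv^m(f_T)=T$. It extends to a zero solution outside $\supp T\times\{0\}$.
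\end{proposition}
\begin{proof}
By \eqref{mult}, $|\widehat{T_j}(-\xi)|\le Ce^{\lambda\omega(\xi)}$ for some (all) $\lambda$. If $d_-(\xi)>2$, call a root of $P(\xi,\cdot)$ \emph{upper} when its imaginary part is positive. If $d_-(\xi)\le2$, call all roots upper. For $t>0$, let $E_j(\xi,t)$ be the sum of the residues of $e^{it\tau}P_{(j+1)}(\xi,\tau)/P(\xi,\tau)$ at the upper roots. For $t<0$, let it be minus the sum of the residues at the other roots.

Integrate over the boundary of the union of the unit discs about the relevant roots. There $|P|\ge1$, and so
\[
|D_t^lE_j(\xi,t)|\le C_l(1+|\xi|)^{C_l}e^{C|t|-|t|d_-(\xi)}.
\]
For $0\le j,l<m$, the jump of $D_t^lE_j$ at $t=0$ is the sum of all residues of $\tau^lP_{(j+1)}/P$. This sum is $\delta_{jl}$. Indeed, for $l\le j$ one compares degrees, and for $l>j$ one uses $\tau^{j+1}P_{(j+1)}=P-\sum_{p\le j}Q_p\tau^p$.

Since $\omega=o(d_-)$ ($\omega=O(d_-)$), the integral
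\[
f_T(x,t)=(2\pi)^{-d}\sum_{j=0}^{m-1}\int e^{i\langle x,\xi\rangle}\widehat{T_j}(-\xi)E_j(\xi,t)\,d\xi
\]
defines a smooth zero solution for $t\ne0$. By dominated convergence,
\[
\langle\bv(D_t^lf_T),\varphi\rangle=(2\pi)^{-d}\int\widehat{T_l}(-\xi)\widehat\varphi(\xi)\,d\xi=\langle T_l,\varphi\rangle,\qquad l<m.
\]
The last assertion follows from Proposition \ref{positive}$(c)$.
\end{proof}

\section{Zero solutions of rapid growth}\label{s5}
The first result shows that, below the threshold (H), the boundary values need not control the growth at all.

\begin{proposition}\label{packets}
Suppose that $\omega=o(d_-)$ $(\omega=O(d_-))$ and that {\rm(H)} fails. For any sequence $(\Gamma_n)$ of positive numbers there is $f\in\B(\R^{d+1})$ with $\bv^m(f)=0$ and $|f(0,4^{-n})|\ge\Gamma_n$ for all $n\ge1$.
\end{proposition}
\begin{proof}
\emph{Step 1: localization.} Choose $\xi_n\to\infty$ such that $r_n=d_*(\xi_n)$ is $O(\omega(\xi_n))$ (is $o(\omega(\xi_n))$). Then $r_n\to\infty$ and $r_n=o(d_-(\xi_n))$. Let $y_n$ be the real part of $\tau$ at a point of $Z$ that realizes $d_*(\xi_n)$. Let $\Pi_n(\zeta,\tau)$ be the multiple of $P(\xi_n+r_n\zeta,y_n+r_n\tau)$ whose coefficient vector has length $1$, with positive factor. After passing to a subsequence, $\Pi_n\to\Pi\ne0$. Each $\Pi_n$ has a zero with $|\zeta|+|\tau|=1$, so $\Pi$ is not constant.

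For $|\zeta|<1/2$, the zeros of $\Pi_n(\zeta,\cdot)$ tend to infinity by Lemma \ref{harnack}. By Hurwitz's theorem, $\Pi(\zeta,\cdot)$ is constant. Hence $\Pi$ depends on $\zeta$ only. Choose a unit vector $\vartheta\in\R^d$ such that $w\mapsto\Pi(w\vartheta)$ has degree $q\ge1$. Choose $R_0$ such that its zeros lie in $|w|<R_0$.

Put $L_n=16^n$. By Rouch\'e's theorem, we may pass to a subsequence such that, for $|\tau|<2L_n$, the polynomial $w\mapsto\Pi_n(w\vartheta,\tau)$ has exactly $q$ zeros $w_1,\dots,w_q$ in $|w|<R_0$ and none on $|w|=R_0$. This property persists for further subsequences. So we may also assume that
\begin{equation}\label{fast}
r_n\ge L_n,\qquad e^{r_n/2}\ge\Gamma_n+2+\sum_{j<n}e^{r_j}.
\end{equation}

\emph{Step 2: wave packets.} The function $v_n(x,\tau)=q^{-1}\sum_{j=1}^qe^{ir_nw_j\langle x,\vartheta\rangle}$ is holomorphic for $|\tau|<2L_n$. Moreover, $v_n(0,\tau)=1$ and $|v_n|\le e^{R_0r_n|x|}$. Define
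\[
u_n(x,t)=e^{i\langle x,\xi_n\rangle+ity_n}\sqrt{\frac{r_n}{2\pi L_n}}\int_{-L_n}^{L_n}e^{ir_nt\tau-r_n\tau^2/(2L_n)}v_n(x,\tau)\,d\tau.
\]
This is a superposition of exponential solutions, so $u_n\in C_P^\infty(\R^{d+1})$.

Let $b=\operatorname{sgn}(t)\min\{|t|,1\}$. Replace the path by the polygon through $-L_n$, $L_n(-1+ib)$, $L_n(1+ib)$ and $L_n$. On it, the real part of the exponent in the integrand is at most $-r_nL_nb^2/2$. Thus
\begin{equation}\label{p1}
|u_n(x,t)|\le2\sqrt{r_nL_n}\exp\big(R_0r_n|x|-\tfrac12r_nL_n\min\{t^2,1\}\big).
\end{equation}
At $x=0$ we have a truncated Gaussian integral. Therefore
\begin{equation}\label{p2}
|u_n(0,t)|\le1,\qquad\big||u_n(0,t)|-e^{-r_nL_nt^2/2}\big|\le e^{-r_nL_n/2}.
\end{equation}
Finally, let $\varphi\in\D_{[\omega]}(\R^d)$ be supported in $B_R$. Note that $|y_n|+r_nL_n$ grows at most polynomially in $|\xi_n|$. Integrating along the real path and using \eqref{PW}, we get, for all (some) $\lambda$ and uniformly in $t$,
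\begin{equation}\label{p3}
\Big|\int D_t^lu_n(x,t)\varphi(x)\,dx\Big|\le C|\xi_n|^{C_l}e^{3RR_0r_n-\lambda\omega(\xi_n)}.
\end{equation}

\emph{Step 3: summation.} Put $f=\sum_ne^{r_n}u_n$. By \eqref{p1}, the series converges locally uniformly on $\{t\ne0\}$, so $f$ is a zero solution there. By the choice of $\xi_n$, the right-hand side of \eqref{p3} is $O(e^{-2r_n})$ for suitable $\lambda$. Hence $\int f(x,t)\varphi(x)\,dx$ extends smoothly across $t=0$, and $\bv^m(f)=0$.

Now use \eqref{p2} at $(0,4^{-n})$. The $n$-th term has modulus at least $e^{r_n/2}-1$. The $j$-th term has modulus at most $e^{r_j}$ if $j<n$, and at most $2e^{-7r_j}$ if $j>n$. So \eqref{fast} gives $|f(0,4^{-n})|\ge\Gamma_n$.
\end{proof}

The next two proofs use lacunary sequences, by which we mean $|\xi_1|\ge1$ and $|\xi_{n+1}|\ge2|\xi_n|$. For these, $\omega(\xi_n)\ge cn$, and $|\xi_j-\xi_n|\ge|\xi_j|/2$ for $j\ne n$. Suppose that $\alpha_n=O(\omega(\xi_n))$ ($\alpha_n=o(\omega(\xi_n))$). Then \eqref{PW}, \eqref{cutoff} and $\omega(\xi)=O(\Omega(|\xi|/2))$ give, for $\varphi\in\D_{[\omega]}(\R^d)$ and $r>0$,
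\begin{equation}\label{lac}
\sum_ne^{\alpha_n}|\widehat\varphi(\xi_n)|<\infty,\qquad\sup_n\sum_{j\ne n}e^{\alpha_j}|\widehat{\chi_r}(\xi_j-\xi_n)|<\infty.
\end{equation}

\begin{proposition}\label{lacunary}
Let $\nu$ be non-trivial, let $X\neq\emptyset$, and suppose that $\B(V)\subseteq\G(V)$. Then $\omega=O(\nu(d_-))$.
\end{proposition}
\begin{proof}
We may assume that $0\in X$. If the conclusion fails, there are a lacunary sequence $(\xi_n)$ and roots $\tau_n$ of $P(\xi_n,\cdot)$ such that $s_n=|\Im\tau_n|=d_-(\xi_n)$ and $\nu(s_n)=o(\omega(\xi_n))$. We may assume that $\Im\tau_n>0$. Put $\alpha_n=(\nu(s_n)\min\{s_n,\omega(\xi_n)\})^{1/2}$. Then $\alpha_n$ is $o(s_n)$ and $o(\omega(\xi_n))$, while $\alpha_n/\nu(s_n)\to\infty$. Let
\[
f(x,t)=\sum_ne^{\alpha_n+i\langle x,\xi_n\rangle+it\tau_n}\quad(t>0),\qquad f(x,t)=0\quad(t<0).
\]
The series converges locally uniformly. By \eqref{lac} and Lemma \ref{boot}, $f\in\B(V)$. So $|f|\le Ce^{w_k(t)}$ near $0$ for some $k$. Integrate $f(\cdot,t)$ against $\chi_re^{-i\langle\cdot,\xi_n\rangle}$, with $r$ small and fixed. By \eqref{lac}, $e^{\alpha_n-ts_n}\le C'e^{w_k(t)}$ for small $t>0$. Taking $t=k\nu'(s_n)$ and using \eqref{legendre}, we get $\alpha_n\le k\nu(s_n)+\log C'$ for large $n$. This is a contradiction.
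\end{proof}

We now turn to the sequence
\begin{equation}\label{seq}
0\longrightarrow C_P^\infty(V)\longrightarrow\B(V)\xrightarrow{\ \bv^m\ }\D'_{[\omega]}(X)^m\longrightarrow0.
\end{equation}

\begin{proposition}\label{onto}
If \eqref{seq} is exact for all bounded convex $V$, then $\omega=o(d_-)$ $(\omega=O(d_-))$.
\end{proposition}
\begin{proof}
Otherwise there are a lacunary sequence $(\xi_n)$ and roots $\tau_n$ such that $s_n=|\Im\tau_n|$ is $O(\omega(\xi_n))$ (is $o(\omega(\xi_n))$). By \eqref{lac}, $T=\chi\sum_ne^{2s_n+i\langle\cdot,\xi_n\rangle}$ belongs to $\D'_{[\omega]}(\R^d)$, and $\widehat T(-\xi_n)=e^{2s_n}+O(1)$.

Let $V=\{|x|<3,\ |t|<1\}$ and choose $f\in\B(V)$ with $\bv^m(f)=(0,\dots,0,T)$. Exactness on small balls shows that $f$ extends to a zero solution on $V\setminus(B_1\times\{0\})$. Let $\Xi\in C_c^\infty(V)$ be equal to $1$ near $B_2\times\{0\}$. By \eqref{jump},
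\[
P(D)\big(\Xi\,(f*\chi_r)\big)=-i(T*\chi_r)\otimes\delta+[P(D),\Xi](f*\chi_r).
\]
Pair this with $e^{-i\langle x,\xi_n\rangle-it\tau_n}$, which is annihilated by $P(-D)$, and let $r\to0$. We obtain $|\widehat T(-\xi_n)|\le e^{s_n}\|[P(D),\Xi]f\|_{L^1}$. Since $s_n\to\infty$, this is a contradiction.
\end{proof}

\section{Main results}\label{s6}
In this section $P$ is any non-constant hypoelliptic polynomial, $\omega$ is any weight and $\nu$ is any growth function.

\begin{theorem}\label{thmS}
The following are equivalent:
\begin{itemize}
\item[$(i)$] Condition {\rm(S)}.
\item[$(ii)$] $\G(V)\subseteq\B(V)$ for every $V$.
\item[$(iii)$] $\G(V)\subseteq\B(V)$ for some bounded $V$ with $X\ne\emptyset$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{positive}$(a)$, only $(iii)\Rightarrow(i)$ remains. We may assume that $B_r\times[-r,r]\subset V\subset B_R\times\R$. Put $p_k(f)=\sup_{V\setminus X}|f|e^{-w_k(|t|)}$. In the Beurling case, fix $k$ and let $\mathscr F$ be the Banach space of zero solutions on $V\setminus X$ with $p_k(f)<\infty$. In the Roumieu case, let $\mathscr F$ be the Fr\'echet space of those with $p_k(f)<\infty$ for all $k$.

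The bilinear forms $\int f(x,t)\varphi(x)\,dx$, $0<|t|\le r$, are continuous and pointwise bounded on $\mathscr F\times\D_{(\omega),B_r}$ (on $\mathscr F\times\D^1_{B_r}$). Both factors are Fr\'echet spaces, so the forms are equicontinuous. Hence, for every (some) $k$, there are $C$ and $\lambda$ with
\[
|\langle\bv(f),\varphi\rangle|\le Cp_k(f)\|\varphi\|_\lambda.
\]
Let $z\in Z$ with $s\ne0$. Take $f=e^{i\langle x,\zeta\rangle+it\tau}$ for $ts>0$ and $f=0$ for $ts<0$, and take $\varphi=\chi_re^{-i\langle\cdot,\xi\rangle}$. The left-hand side equals $\widehat{\chi_r}(i\eta)\ge1$, and $p_k(f)\le e^{R|\eta|-k\nu(|s|)}$. So \eqref{mult} gives
\[
k\nu(|s|)\le R|\eta|+K\lambda\omega(\xi)+C'.
\]
As $R$ does not depend on $k$, this is (S).
\end{proof}

\begin{theorem}\label{thmN}
For non-trivial $\nu$ the following are equivalent:
\begin{itemize}
\item[$(i)$] Condition {\rm(N)}, that is, {\rm(H)} together with $\omega=O(\nu(d_-))$.
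\item[$(ii)$] $\B(V)\subseteq\G(V)$ for every $V$.
\item[$(iii)$] $\B(V)\subseteq\G(V)$ for some $V$ with $X\ne\emptyset$.
\end{itemize}
\end{theorem}
\begin{proof}
By Propositions \ref{real}$(a)$ and \ref{positive}$(b)$, only $(iii)\Rightarrow(i)$ remains. Assume that $0\in X$. Proposition \ref{lacunary} gives $\omega=O(\nu(d_-))$, and hence $\omega=o(d_-)$. If (H) failed, Proposition \ref{packets} with $\Gamma_n=n\exp(w_n(4^{-n}))$ would give an element of $\B(V)$ outside $\G(V)$.
\end{proof}

We say that $V$ is \emph{$P$-convex along $X$} if for each $A\Subset V$ there is $A'\Subset X$, containing $A\cap X$, with the following property. Whenever $v\in\mathscr E'(\R^{d+1})$, and $P(-D)v$ is supported in $A$ and annihilates $C_P^\infty(V)$, the functions $D_t^jv$, $j<m$, vanish on $X\setminus A'$. Note that $v$ is smooth outside $A$. It is equivalent to require that the functions $P_{(j+1)}(-D)v$, $0\le j<m$, vanish on $X\setminus A'$.

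This condition does not involve $\omega$, and it holds if $V$ is $P$-convex for supports. Indeed, $P(D)$ is then surjective on $C^\infty(V)$ \cite[Section 10.6]{H2}. By the closed range theorem and the injectivity of $P(-D)$ on $\mathscr E'(\R^{d+1})$, each $v$ as above lies in $\mathscr E'(V)$. So it is supported in a compact subset of $V$ that depends only on $A$.

\begin{theorem}\label{thmH}
The following are equivalent:
\begin{itemize}
\item[$(i)$] Condition {\rm(H)}.
\item[$(ii)$] The sequence \eqref{seq} is exact for every $V$ that is $P$-convex for supports.
\item[$(iii)$] The sequence \eqref{seq} is exact for every bounded convex $V$.
\end{itemize}
If they hold, then \eqref{seq} is exact for a given $V$ if and only if $V$ is $P$-convex along $X$.
\end{theorem}
\begin{proof}
Convex sets are $P$-convex for supports, so $(ii)\Rightarrow(iii)$. Propositions \ref{onto} and \ref{packets}, with $\Gamma_n=n$, give $(iii)\Rightarrow(i)$. It remains to prove the last assertion under (H). By Proposition \ref{positive}$(c)$, only surjectivity is in question.

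Let $f_T$ be as in Proposition \ref{local}. Let $v\in\mathscr E'(\R^{d+1})$ be such that $\mu=P(-D)v$ vanishes near $\supp T\times\{0\}$. For small $r$, the singular supports of $v$ and $f_T*\chi_r$ are disjoint. So \eqref{jump} gives
\begin{equation}\label{green}
\langle\mu,f_T\rangle=-i\lim_{r\to0}\sum_{j=0}^{m-1}\int(T_j*\chi_r)(x)\,P_{(j+1)}(-D)v(x,0)\,dx.
\end{equation}

Suppose that $V$ is $P$-convex along $X$, and let $T\in\D'_{[\omega]}(X)^m$. Take a locally finite partition of unity $(\psi_n)$ on $X$ made of cut-off functions, and put $f_n=f_{\psi_nT}$. Given $A\Subset V$, all but finitely many of the sets $\supp\psi_n$ miss $A'$. Fix such an $n$, and let $\mu$ be a measure on $A$ that annihilates $C_P^\infty(V)$. Then $\mu=P(-D)v$ with $v\in\mathscr E'(\R^{d+1})$ by \cite[Lemma 7.3.7 and Theorem 7.3.2]{H1}. So $\langle\mu,f_n\rangle=0$ by \eqref{green}. By the Hahn--Banach theorem, $f_n$ is a uniform limit on $A$ of elements of $C_P^\infty(V)$.

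Exhausting $V$, we can therefore choose $h_n\in C_P^\infty(V)$ such that, on each compact subset of $V$, some tail of $f=\sum_n(f_n-h_n)$ is a uniformly convergent series of zero solutions. Then $f\in\B(V)$ and $\bv^m(f)=T$.

Conversely, suppose that $\bv^m$ is surjective and that the condition fails for some $A$. Then there are distinct points $x_n\in X\setminus A$ without accumulation point in $V$, indices $j_n$, and distributions $v_n$ as in the definition, such that $P_{(j_n+1)}(-D)v_n(x_n,0)\ne0$. Put $\mu_n=P(-D)v_n$. Put $f_n=f_T$, where $T_{j_n}=\delta_{x_n}$ and the other components of $T$ vanish. By \eqref{green}, $\langle\mu_n,f_n\rangle\ne0$.

Let $\mathscr F$ be the space of pairs $(c,f)\in\C^\N\times C_P^\infty(V\setminus\{x_1,x_2,\dots\})$ such that $f-c_nf_n$ has a removable singularity at $x_n$ for each $n$. The product topology, together with the suprema of $|f-c_nf_n|$ on small balls about the points $x_n$, makes $\mathscr F$ a Fr\'echet space. By surjectivity and Proposition \ref{positive}$(c)$, the projection $\mathscr F\to\C^\N$ is onto. Hence it is open.

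Let $A_1\Subset V$ be a neighbourhood of $A$ containing no $x_n$. The image of the set $\{(c,f)\mid\sup_{A_1}|f|\le1\}$ contains the $n$-th coordinate axis for large $n$. So, for such $n$ and every $a\in\C$, there is $h\in C_P^\infty(V)$ with $|af_n+h|\le1$ on $A_1$. By the interior estimates for zero solutions, $|a\langle\mu_n,f_n\rangle|=|\langle\mu_n,af_n+h\rangle|$ is bounded independently of $a$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thmMain}
The following are equivalent:
\begin{itemize}
\item[$(i)$] {\rm(H)} holds, $\nu(d_+)=O(\omega)$ and $\omega=O(\nu(d_-))$.
\item[$(ii)$] $\G(V)=\B(V)$ for every $V$, and \eqref{seq} is exact for every $V$ that is $P$-convex for supports.
\end{itemize}
For non-trivial $\nu$, they are also equivalent to the equality $\G(V)=\B(V)$ for one bounded $V$ with $X\ne\emptyset$. If they hold and $V$ is $P$-convex along $X$, then $\bv^m:\G(V)\to\D'_{[\omega]}(X)^m$ is a surjective topological homomorphism.
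\end{theorem}
\begin{proof}
By Proposition \ref{real}, $(i)$ says that both (S) and (N) hold. So the equivalences follow from Theorems \ref{thmS}--\ref{thmH}. For trivial $\nu$, note that $\B(V)\subseteq\G(V)$ always holds and that (H) implies $\omega=O(\nu(d_-))$. The map $\bv^m$ is continuous by Proposition \ref{positive}$(a)$. Its domain is webbed and its range is ultrabornological. So, as in \cite{DK}, it is open by De Wilde's theorem \cite[Theorem 24.30]{MV}.
\end{proof}

\section{Gevrey classes, weight sequences and semi-elliptic polynomials}\label{s7}
\begin{proof}[Proof of Theorem \ref{intro}]
Take $\omega(\xi)=1+|\xi|^{1/\sigma}$ and $\nu(s)=1+s^{1/\rho}$. Then $w_k(t)=k+C_\rho k^{\rho/(\rho-1)}t^{-1/(\rho-1)}$, so $\G=\mathscr G_{[\rho]}$. By \eqref{indices}, (H) means $\sigma>1/\gamma_0$ ($\sigma\ge1/\gamma_0$). Likewise, $\omega=O(\nu(d_-))$ means $\rho\le a_0\sigma$, and $\nu(d_+)=O(\omega)$ means $\rho\ge c_0\sigma$. Now apply Theorems \ref{thmS}--\ref{thmH} and Proposition \ref{real}.
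\end{proof}

Next, let $M$ be a weight sequence in the sense of \cite[Section 2.2]{DK}, whose notation we use. Thus $M$ satisfies $(M.1)$, $(M.2)$ and $(M.3)'$, $m_p=M_p/M_{p-1}$, and $\omega_M$ is the associated function. Condition $(M.4)_a$ says that $m_p^a/p$ is almost non-decreasing. We assume $(M.2)^*$, that is, $2m_p\le m_{Np}$ for some $N$ and all large $p$. This follows from $(M.4)_a$ for any $a$ \cite[Lemma 2.8]{DK}. By \cite[Theorem 14]{BMM}, $\omega=1+\omega_M(|\cdot|)$ is then a weight and $\D_{[\omega]}=\D^{[M]}$.

\begin{corollary}\label{sequences}
For this weight, the statements of Theorem \ref{thmMain} hold with some growth function $\nu$ if and only if
\[
a_0=c_0,\qquad M\text{ satisfies }(M.4)_{a_0},\qquad p!^{1/\gamma_0}\prec M\quad(p!^{1/\gamma_0}\subset M).
\]
In that case $\G(V)$ is the space $C^\infty_{P,[M],a_0}(V\setminus X)$ of \cite{DK}.
\end{corollary}
\begin{proof}
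We use that $\omega_M(2r)=O(\omega_M(r))$ and that, by $(M.2)$,
\begin{equation}\label{M2}
2\omega_M(r)\le\omega_M(Hr)+C
\end{equation}
for some $H>1$ and $C$. By \eqref{indices} and \cite[Lemmas 3.8 and 3.10]{K1}, (H) is the third condition of the corollary. The rest of Theorem \ref{thmMain}$(i)$ says that $\nu(r^{c_0})=O(\omega_M(r))$ and $\omega_M(r)=O(\nu(r^{a_0}))$. This implies $\omega_M(r^{c_0/a_0})=O(\omega_M(r))$, which by \eqref{M2} forces $a_0=c_0$. So what is required is $a_0=c_0$ and $\nu(s)\asymp\omega_M(s^{1/a_0})$.

A concave $\nu$ with this property exists if and only if $\omega_M(r)/r^{a_0}$ is almost non-increasing for large $r$ \cite{Pe}. Then either $\nu(s)=o(s)$ or $\nu(s)\asymp s$, and (H) excludes the latter in the Beurling case. Let $n(r)=\#\{p\mid m_p\le r\}$, so that $\omega_M(r)=\int_0^rn(u)\,du/u$. Then $n(r)\le\omega_M(er)$, and $\omega_M(r)\le n(Hr)\log H+C$ by \eqref{M2}. Hence $n\asymp\omega_M$. Since $n(m_p/2)<p\le n(m_p)$, we get $\omega_M(m_p)\asymp p$. By \eqref{M2} this also gives $m_{p+1}=O(m_p)$. So the monotonicity condition above is equivalent to $(M.4)_{a_0}$.

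For trivial $\nu$, both spaces in the last assertion consist of all zero solutions. Otherwise put $L=M^{a_0}$, so that $\omega_L\asymp\nu$. The two inequalities for $\omega_M$ show that the scales $(k\nu)_{k>0}$ and $(\omega_L(\cdot/h))_{h>0}$ are mutually cofinal at both ends, up to additive constants. Finally,
\[
\sup_{s\ge0}(\omega_L(s)-st)=\sup_p\log\frac{p^p}{(et)^pL_p}
\]
lies between $\omega_{M^{a_0,*}}(1/(et))$ and $\omega_{M^{a_0,*}}(1/t)$, where $M_p^{a_0,*}=L_p/p!$. The latter functions define the spaces of \cite{DK}.
\end{proof}

Since $a_0\le c_0\le b_0$, this corollary and Lemma \ref{boot} contain \cite[Theorem 6.6$(i)$--$(iv)$ and Theorem 6.7]{DK}. The inclusion is strict.

\begin{example}\label{example}
Let $d=1$ and $P=(\tau-\zeta^2)^2+i\zeta^3$. The roots are $\zeta^2\pm(-i\zeta^3)^{1/2}$. For $|\eta|\le|\xi|/2$, their imaginary parts are
\[
2\xi\eta\pm|\xi|^{3/2}/\sqrt2+O(|\xi|^{1/2}|\eta|).
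\]
So $P$ is hypoelliptic, with $\gamma_0=1/2$ and $a_0=c_0=3/2<b_0=2$. Hence $\mathscr B_{[\sigma]}=\mathscr G_{[3\sigma/2]}$ for $\sigma>2$ ($\sigma\ge2$).

For every $\sigma>1$, the inclusion $\mathscr G_{[\rho]}\subseteq\mathscr B_{[\sigma]}$ holds if and only if
\[
\rho\ge\max\{3\sigma/2,\ \sigma+1\}.
\]
Indeed, test the condition of Theorem \ref{intro}$(c)$ at $\eta=0$ and at $\eta=|\xi|^{1/\sigma}$, noting that some root has $|s|\ge2|\xi\eta|$. This gives the necessity. The sufficiency follows from $|s|\le2|\xi\eta|+|\zeta|^{3/2}$ and Young's inequality $|\xi\eta|^{1/\rho}\le C_\varepsilon|\xi|^{1/(\rho-1)}+\varepsilon|\eta|$. By comparison, \cite[Proposition 5.5]{DK} gives the inclusion for $\rho\ge2\sigma$.
\end{example}

Now let $P$ be semi-elliptic and put $n_j=\deg_{\zeta_j}P$. Give $\zeta_j$ the degree $1/n_j$ and $\tau$ the degree $1/m$. Semi-ellipticity means that all terms of $P$ have degree at most $1$, and that the part $P^0$ of degree $1$ has no real zero other than $0$.

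\begin{corollary}
Let $P$ be semi-elliptic and let $\rho>1$ $(\rho\ge1)$. Suppose that $\sigma_j=m\rho/n_j>1$ for all $j$. Then the statements of Theorem \ref{thmMain} hold with
\[
\omega(\xi)=1+\sum_{j=1}^d|\xi_j|^{1/\sigma_j},\qquad\nu(s)=1+s^{1/\rho}.
\]
For the isotropic classes of Corollary \ref{sequences}, they can hold only if $n_1=\dots=n_d$.
\end{corollary}
\begin{proof}
Put $r(\xi)=\sum_j|\xi_j|^{n_j}$. As $r\to\infty$, we have
\[
r^{-1}P(r^{1/n_1}\zeta_1,\dots,r^{1/n_d}\zeta_d,r^{1/m}\tau)\to P^0(\zeta,\tau).
\]
The roots of $P^0(\xi,\cdot)$ are not real on the compact set $\{r(\xi)=1\}$. By continuity of the roots there is $c>0$ with the following property. If $r=r(\theta)$ is large and $|\zeta_j-\theta_j|\le cr^{1/n_j}$ for all $j$, then every root of $P(\zeta,\cdot)$ satisfies $cr^{1/m}\le|s|\le r^{1/m}/c$.

Thus $d_\pm\asymp r^{1/m}$ and $d_*\ge cr^{1/n}$, where $n=\max\{m,n_1,\dots,n_d\}$. Since $\omega\asymp r^{1/(m\rho)}$ and $m\rho>n$ ($m\rho\ge n$), Theorem \ref{thmMain}$(i)$ holds. Moreover, $a_0=\min_jn_j/m$ and $c_0=\max_jn_j/m$, which gives the last assertion.
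\end{proof}
The Roumieu case $\rho=1$ concerns formal boundary values, which Langenbruch studied in \cite{L2,L3}. We conclude with two statements about arbitrary hypoelliptic operators.

\begin{corollary}
$(a)$ For every hypoelliptic $P$ and every $\beta\ge1$ $(\beta>1)$, the statements of Theorem \ref{thmMain} hold with $\omega(\xi)=\log^\beta(e+|\xi|)$ and $\nu(s)=\log^\beta(e^\beta+s)$.

$(b)$ Let $\rho>c_0/\gamma_0$. There is a weight $\omega$ with $\mathscr G_{[\rho]}(V)=\B(V)$ for all $V$ if and only if $d_+=O(d_-)$. One may then take $\omega=1+d_+^{1/\rho}$.
\end{corollary}
\begin{proof}
Part $(a)$ is immediate from \eqref{indices}. In $(b)$, the necessity follows from Theorem \ref{thmMain}. For the converse, note that $\omega=1+d_+^{1/\rho}$ is $O(|\xi|^{c_0/\rho})=o(d_*)$. So it only remains to check \eqref{weight}. If $|\theta|<d_*(\xi)/2$, then $d_+(\xi+\theta)\le3m\,d_+(\xi)$ by Lemma \ref{harnack}. Otherwise $|\xi|\le C(1+|\theta|)^{1/\gamma_0}$. As $\gamma_0\le1$, we then get $\omega(\xi+\theta)\le C(1+|\theta|)^{c_0/(\gamma_0\rho)}$, and the exponent is less than $1$.
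\end{proof}
The Beurling case $\beta=1$ of $(a)$ is Langenbruch's theorem for distributions \cite{L1}. The condition in $(b)$ always holds when $m=1$. It fails for $P=(\tau-i\zeta^2)(\tau-i\zeta^4)$. For this operator, no weight, isotropic or not, makes the existence of boundary values equivalent to a growth condition $\mathscr G_{[\rho]}$.

\end{document}
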